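\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\begin{center}
{\LARGE \bf Lifshitz Tails at the Landau Levels\\[2mm]
via Jensen's Inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\noindent{\bf Abstract}: We study the integrated density of states (IDS) of
the 2D Landau Hamiltonian with a non-negative alloy-type random potential,
just above a Landau level. We give a short proof of the theorem of Klopp and
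Raikov on its Lifshitz tails, for every Landau level and for power-like,
sub-Gaussian, and super-Gaussian decay of the single-site potential. The proof
stays in infinite volume. Jensen's inequality shows that states with energy
close to the level concentrate where a local geometric mean of the potential
is small, and stationarity then bounds the IDS by the probability that this
mean is small. In all three cases we obtain the order of the logarithm of the
IDS, which implies the known double-logarithmic asymptotics.

\medskip
\noindent{\bf Mathematics Subject Classification}: 82B44, 47B80, 81Q10, 30H20

\medskip
\noindent{\bf Key words}: Lifshitz tails, Landau levels, alloy-type potential,
coherent states
}

\section{Introduction}

Let $b>0$, $A(x):=\frac b2(-x_2,x_1)$, and let
$$
H_0:=(-i\nabla-A)^2-b
$$
be the corresponding self-adjoint operator in $L^2(\R^2)$. Its spectrum is
formed by the infinitely degenerate eigenvalues $2bq$,
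$q\in\Z_+=\{0,1,\dots\}$, called Landau levels. We study $H:=H_0+V$, where
$$
V(x)=V_\omega(x):=\sum_{\gamma\in\Z^2}\omega_\gamma u(x-\gamma),
\quad x\in\R^2,
$$
is subject to two standing conditions:
\begin{itemize}
\item ${\bf H}_1$: The measurable function $u$ is bounded away from zero on
some disc, and $0\le u(x)\le C_0(1+|x|)^{-\varkappa}$ on $\R^2$ for some
$C_0>0$ and $\varkappa>2$.
\item ${\bf H}_2$: The random variables $\omega_\gamma$ are independent,
identically distributed, bounded, and not constant.
\end{itemize}
Let $\Lambda:=(-\frac12,\frac12)^2$, and let $\cN$ be the left-continuous
integrated density of states (IDS) of $H$. All we need to know about $\cN$ is
the Pastur--Shubin formula
$\int\phi\,d\cN=\ex\tr(\one_\Lambda\phi(H)\one_\Lambda)$,
$\phi\in C_0^\infty(\R)$ (see e.g.\ \cite{hlmw}), which can also serve as its
definition. Both sides are integrals of $\phi$ against locally finite Borel
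measures, so
\begin{equation}\label{ps}
\cN(E_2)-\cN(E_1)=\ex\tr\big(\one_\Lambda\one_{[E_1,E_2)}(H)\one_\Lambda\big),
\quad E_1<E_2 .
\end{equation}

The very fast decay of the IDS at a spectral edge is called a Lifshitz tail
(see \cite{pf}). For edges located at the Landau levels, the tails of $\cN$
were described by Klopp and Raikov \cite[Theorem 2.1]{kr}, and one exponent
left open there was found by Klopp \cite{k}. Our purpose is to prove these
results by a short and elementary argument.

\section{Main result}

The position of the spectrum is fixed by two more conditions:
\begin{itemize}
\item ${\bf H}_3$: The law of $\omega_0$ has support $[0,\omega_+]$, where
$\omega_+>0$.
\item ${\bf H}_4$: $M:=\esssup_\omega\sup_{x\in\R^2}V_\omega(x)<2b$.
\end{itemize}
These are the conditions ${\bf H}_3$ and ${\bf H}_4$ of \cite{kr} in the case
$\omega_-=0$, which is the case considered in \cite[Theorem 2.1]{kr}. Since
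$\|V-M/2\|_\infty\le M/2$, almost surely
\begin{equation}\label{bands}
\sigma(H)\subset\bigcup_{q\in\Z_+}[2bq,2bq+M],
\end{equation}
and these intervals are separated by gaps of length $g:=2b-M$. We fix
$q\in\Z_+$ throughout, and set
$$
n(E):=\cN(2bq+E)-\cN(2bq),\qquad p(t):=\pro(\omega_0\le t).
$$
We write $f_1(E)\asymp f_2(E)$ if $f_1/f_2$ stays between two positive
constants for all sufficiently small $E>0$.

\begin{theorem}\label{main}
Assume ${\bf H}_1$ -- ${\bf H}_4$, and that for some $C>0$ and $\kappa>0$
\begin{equation}\label{law}
p(t)\sim Ct^\kappa,\quad t\downarrow0 .
\end{equation}
In the following, $C_\pm$ are positive constants and the bounds on $u$ hold
for all $x\in\R^2$.\\
i) If $C_-(1+|x|)^{-\varkappa}\le u(x)\le C_+(1+|x|)^{-\varkappa}$ with
$\varkappa>2$, then
$$
-\ln n(E)\asymp E^{-2/(\varkappa-2)},\quad\text{and hence}\quad
\lim_{E\downarrow0}\frac{\ln|\ln n(E)|}{\ln E}=-\frac2{\varkappa-2}.
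$$
ii) If $C_+^{-1}e^{-C_+|x|^\beta}\le u(x)\le C_-^{-1}e^{-C_-|x|^\beta}$ with
$\beta\in(0,2]$, then
$$
-\ln n(E)\asymp|\ln E|^{1+2/\beta},\quad\text{and hence}\quad
\lim_{E\downarrow0}\frac{\ln|\ln n(E)|}{\ln|\ln E|}=1+\frac2\beta .
$$
iii) If
$C_+^{-1}\one_{\{|x-x_0|<\varepsilon\}}\le u(x)\le C_-^{-1}e^{-C_-|x|^2}$
with $x_0\in\R^2$ and $\varepsilon>0$, then
$$
-\ln n(E)\asymp|\ln E|^2,\quad\text{and hence}\quad
\lim_{E\downarrow0}\frac{\ln|\ln n(E)|}{\ln|\ln E|}=2 .
$$
\end{theorem}

In Section 3 we bound $n(E)$ on both sides by probabilities of explicit events
involving $V$. These probabilities are estimated from above in Section 4 and
from below in Section 5. Apart from \eqref{ps}, we use only textbook analysis
and the standard description of the eigenspaces of $H_0$.

\medskip
\noindent{\em Remarks}: i) Theorem 2.1 of \cite{kr} consists of the limits in
parts i) and ii), and of the statement that the lower and upper limits in part
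iii) lie in $[1+\delta,2]$ for some $\delta>0$. The value $2$ was conjectured
there and proved in \cite{k}. To our knowledge, the two-sided estimates of
$\ln n(E)$ itself are new. We do not discuss edges away from the Landau
levels, for which \cite[Theorem 2.2]{kr} states a separate result.

ii) The proof in \cite{kr} first approximates $H$ by periodic operators, using
resolvent decay, the Helffer--Sj\"ostrand formula, and Gevrey cut-offs. It
then passes to finite matrices by magnetic Floquet theory, and localizes their
eigenfunctions by estimates of Laguerre polynomials. The proof in \cite{k}
keeps the periodic approximation. Building on \cite{chkr}, it uses eigenvalue
asymptotics of Toeplitz operators to replace $u$ by an effective potential of
range almost $|\ln E|^{1/2}$. The same length scale appears below, but none of
these tools does. Finite volumes are unnecessary because we never require the
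set where the potential is too small to be empty. We only estimate its
density.

iii) Several of our ingredients have precedents. Coherent states were used to
bound the IDS from below for Poisson potentials in \cite{bhkl} and \cite{hlw}.
Our trial function, and the idea of making all couplings in a large disc
small, are those of \cite[Section 5]{kr}. Lemma \ref{lspec} is an
infinite-volume counterpart of \cite[Lemma 3.3]{kr}, and the sign change in
its proof is a familiar device for block operator matrices. Identity
\eqref{swap} is a form of the cyclicity of the trace per unit volume.

iv) On a single circle, the argument for Lemma \ref{ljensen} is the easy half
of Szeg\H{o}'s theorem on the geometric mean of a weight \cite{gs}. The
substitution $\bar z=r^2/z$, which handles $q\ge1$, is classical for
polyanalytic functions \cite{balk}. Subharmonicity of $\ln|f|$ has long been
used to prove sampling inequalities (see \cite{lu}, \cite{hj}). For $H_0$, a
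sampling inequality on sets which are thick at scale $l$, with a constant of
the form $e^{Cl^2}$, was proved by other methods in \cite{pt}.

\section{Coherent-state estimates}

Let $P$ be the orthogonal projection onto $\Ker(H_0-2bq)$. Scalar products are
linear in the first argument. We identify $y\in\R^2$ with $z=y_1+iy_2$, and set
$$
\psi(y):=\sqrt{\tfrac b{2\pi}}\,e^{-b|z|^2/4},\qquad
a^*:=\tfrac b2\bar z-2\partial_z,\qquad
(\tau_xf)(y):=e^{\frac{ib}2(x_1y_2-x_2y_1)}f(y-x).
$$
We recall three standard facts (see e.g.\ \cite[Section 9]{bpr}).
\begin{itemize}
\item $\Ker H_0$ consists of the functions $F\psi\in L^2(\R^2)$ with $F$
entire.
\item $S:=(q!\,(2b)^q)^{-1/2}(a^*)^q$ maps $\Ker H_0$ unitarily onto $\ran P$.
\item The magnetic translations $\tau_x$, $x\in\R^2$, are unitary and commute
with $H_0$ and $a^*$. Moreover, $\tau_x^*=\tau_{-x}$, and $\tau_x\tau_{x'}$
equals $\tau_{x+x'}$ up to a constant phase.
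\end{itemize}
Since $a^*(G\psi)=\psi\,(b\bar z-2\partial_z)G$ for smooth $G$, the elements
of $\ran P$ have the form
\begin{equation}\label{form}
S(F\psi)=c_q\,e^{-b|z|^2/4}\sum_{k=0}^q\binom qk
\Big(-\frac2b\Big)^k\bar z^{\,q-k}F^{(k)}(z),
\end{equation}
where $c_q>0$ depends only on $b$ and $q$. Our coherent states are the unit
vectors
$$
\varphi:=S\psi=c_q\,\bar z^{\,q}e^{-b|z|^2/4},\qquad
\varphi_x:=\tau_x\varphi\in\ran P .
$$
For $h=F\psi\in\Ker H_0$, the mean value property gives
\begin{equation}\label{centre}
\langle Sh,\varphi\rangle=\langle F\psi,\psi\rangle=F(0)=\sqrt{2\pi/b}\;h(0).
\end{equation}
Replacing $h$ by $\tau_{-x}h$, we get
$\langle Sh,\varphi_x\rangle=\sqrt{2\pi/b}\,h(x)$. Choosing $h$ with $Sh=Pf$,
we obtain
\begin{equation}\label{res}
\frac b{2\pi}\int_{\R^2}|\langle f,\varphi_x\rangle|^2dx=\|Pf\|^2,
\quad f\in L^2(\R^2).
\end{equation}
Finally, $B(x,l)$ denotes the open disc of centre $x$ and radius $l$, and
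$$
[w]_{x,l}:=\frac1{\pi l^2}\int_{B(x,l)}w(y)\,dy
$$
denotes the mean of a function $w$ over this disc.

\begin{theorem}\label{tred}
Assume ${\bf H}_1$ -- ${\bf H}_4$. There exists $K=K(b,q)>0$ such that for all
$E\in(0,g/2]$ and $l\ge1$ we have
\begin{align}
n(E)&\le\frac{2b}\pi\int_\Lambda
\pro\Big([\ln(1+V/E)]_{x,l}\le Kl^2\Big)\,dx,\label{up}\\
n(E)&\ge\frac b{4\pi}\int_\Lambda
\pro\Big(\langle V\varphi_x,\varphi_x\rangle\le\frac{gE}{8b}\Big)\,dx.
\label{low}
\end{align}
\end{theorem}

The proof rests on two deterministic lemmas.

\begin{lemma}\label{ljensen}
Let $W\ge1$ be a bounded measurable function on $\R^2$, let $l\ge1$, and let
$f\in\ran P$. Then, with $C_q:=e^qc_q^{-2}$,
$$
\int_{\R^2}|\langle f,\varphi_x\rangle|^2\exp\big([\ln W]_{x,l}\big)\,dx
\le C_q\,e^{bl^2/4}\int_{\R^2}W|f|^2dy .
$$
\end{lemma}

\begin{proof}
Write $f=S(F\psi)$. On the circle $|z|=r>0$ we have $1/\bar z=z/r^2$. By
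\eqref{form}, the quotient $f/\varphi$ agrees on this circle with the entire
function
$$
G_r(z):=\sum_{k=0}^q\binom qk\Big(-\frac{2z}{br^2}\Big)^kF^{(k)}(z).
$$
By \eqref{centre}, $G_r(0)=F(0)=\langle f,\varphi\rangle$ for every $r$. Since
$\ln|G_r|$ is subharmonic,
$$
\ln|\langle f,\varphi\rangle|^2\le\frac1{2\pi}\int_0^{2\pi}
\Big(\ln|f(re^{i\theta})|^2-\ln|\varphi(re^{i\theta})|^2\Big)d\theta .
$$
Integrate over $r\in(0,l)$ against $2r\,dr/l^2$. As
$$
-[\ln|\varphi|^2]_{0,l}=-\ln c_q^2-q(2\ln l-1)+bl^2/4\le\ln C_q+bl^2/4,
$$
we obtain
$\ln|\langle f,\varphi\rangle|^2\le\ln C_q+bl^2/4+[\ln|f|^2]_{0,l}$, where the
value $-\infty$ is allowed. Now add $[\ln W]_{0,l}$ to both sides and
exponentiate. A geometric mean does not exceed the arithmetic mean, so
$$
|\langle f,\varphi\rangle|^2\exp\big([\ln W]_{0,l}\big)
\le C_q\,e^{bl^2/4}\,[W|f|^2]_{0,l}.
$$
Applied to $\tau_{-x}f$ and $W(\cdot+x)$, this gives the same inequality with
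$\varphi_x$ in place of $\varphi$ and with discs centred at $x$. It remains to
integrate over $x$ and to use $\int[w]_{x,l}\,dx=\int w\,dy$.
\end{proof}

\begin{lemma}\label{lspec}
Let $0\le V\le M<2b$ and $E\in(0,g/2]$. Set $D:=H-2bq$ and
$\Pi:=\one_{[0,E)}(D)$.\\
a) If $f\in\ran\Pi$, then $\|Pf\|^2\ge\frac12\|f\|^2$ and
$\langle VPf,Pf\rangle\le2E\|f\|^2$.\\
b) If $f\in\ran P$, then
$\|(1-\Pi)f\|^2\le\frac{4b}{gE}\langle Vf,f\rangle$.
\end{lemma}

\begin{proof}
a) Write $f=f_-+Pf+f_+$, where $f_-$ and $f_+$ are the components of $f$ in
the Landau levels below and above $2bq$. All three terms belong to the domain
of $H_0$. Put $f':=Pf+f_+$. Since $\|Df\|\le E\|f\|$ and $\|f'-f_-\|=\|f\|$,
\begin{align*}
E\|f\|^2&\ge{\rm Re}\,\langle D(f'+f_-),f'-f_-\rangle
=\langle Df',f'\rangle-\langle Df_-,f_-\rangle\\
&\ge\|V^{1/2}f'\|^2+2b\|f_+\|^2+g\|f_-\|^2 .
\end{align*}
Hence $\|f_+\|^2+\|f_-\|^2\le(E/g)\|f\|^2\le\frac12\|f\|^2$, and
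$$
\|V^{1/2}Pf\|^2\le2\|V^{1/2}f'\|^2+2M\|f_+\|^2\le2E\|f\|^2 .
$$
b) By \eqref{bands}, every $t\in\sigma(D)$ satisfies $t\ge0$ or $t\le-g$. In
both cases $E\,(1-\one_{[0,E)}(t))\le|t|\le t+2t^2/g$. As $Df=Vf$, the
spectral theorem yields
$$
E\|(1-\Pi)f\|^2\le\langle Vf,f\rangle+\frac2g\|Vf\|^2
\le\frac{g+2M}g\langle Vf,f\rangle\le\frac{4b}g\langle Vf,f\rangle .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{tred}]
Fix $K\ge b/4$ so large that $\frac{3b}{2\pi}C_qe^{b/4-K}\le\frac14$, and
introduce the random set
$$
\cB:=\big\{x\in\R^2\,;\ [\ln(1+V/E)]_{x,l}\le Kl^2\big\}.
$$
We first show that every $f\in\ran\Pi$ has a fixed part of its mass on $\cB$.
Let $W:=1+V/E$. By Lemma \ref{lspec} a), $\int W|Pf|^2dy\le3\|f\|^2$. Since
$\langle f,\varphi_x\rangle=\langle Pf,\varphi_x\rangle$, Lemma \ref{ljensen}
gives
$$
\frac b{2\pi}\int_{\R^2\setminus\cB}|\langle f,\varphi_x\rangle|^2dx
\le\frac{3b}{2\pi}\,C_q\,e^{(b/4-K)l^2}\|f\|^2\le\frac14\|f\|^2 .
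$$
By \eqref{res} and Lemma \ref{lspec} a), the same expression with the integral
taken over $\R^2$ is at least $\frac12\|f\|^2$. Therefore
\begin{equation}\label{conc}
\|f\|^2\le\frac{2b}\pi\int_\cB|\langle f,\varphi_x\rangle|^2dx,
\quad f\in\ran\Pi .
\end{equation}

Next we take traces. Let $\{e_k\}$ be an orthonormal basis of
$L^2(\Lambda)\subset L^2(\R^2)$. By \eqref{ps},
$n(E)=\ex\sum_k\|\Pi e_k\|^2$. We claim that for $X=\cB$ and for $X=\R^2$,
\begin{equation}\label{swap}
\ex\sum_k\int_X|\langle\Pi e_k,\varphi_x\rangle|^2dx
=\ex\int_{X\cap\Lambda}\|\Pi\varphi_x\|^2dx .
\end{equation}
Indeed, put
$m(x,\gamma):=\ex\big(\one_X(x)\|\one_{\Lambda+\gamma}\Pi\varphi_x\|^2\big)$
for $\gamma\in\Z^2$. The substitution $V\mapsto V(\cdot+\gamma)$ preserves the
law of $V$. It turns $X$ into $X-\gamma$ and $\Pi$ into
$\tau_\gamma^*\Pi\tau_\gamma$, so that $m(x,-\gamma)=m(x+\gamma,0)$. By the
theorems of Parseval and Tonelli, the left-hand side of \eqref{swap} equals
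$$
\int_{\R^2}m(x,0)\,dx=\int_\Lambda\sum_{\gamma\in\Z^2}m(x+\gamma,0)\,dx
=\int_\Lambda\sum_{\gamma\in\Z^2}m(x,-\gamma)\,dx,
$$
which is the right-hand side.

Apply \eqref{conc} to $f=\Pi e_k$, sum over $k$, and take expectations. By
\eqref{swap} and $\|\Pi\varphi_x\|\le1$, we get
$n(E)\le\frac{2b}\pi\int_\Lambda\pro(x\in\cB)\,dx$, which is \eqref{up}. In
the same way, \eqref{res} and $\|f\|\ge\|Pf\|$ give
$$
n(E)\ge\frac b{2\pi}\,\ex\int_\Lambda\|\Pi\varphi_x\|^2dx .
$$
By Lemma \ref{lspec} b), $\|\Pi\varphi_x\|^2\ge\frac12$ whenever
$\langle V\varphi_x,\varphi_x\rangle\le gE/(8b)$. This proves \eqref{low}.
\end{proof}

\section{Proof of Theorem \ref{main}: upper bounds of the IDS}

From now on $E>0$ is sufficiently small, and $c$, $C$ denote positive
constants, independent of $E$, which may change from line to line.

\begin{theorem}\label{tup}
Assume ${\bf H}_1$ -- ${\bf H}_4$ and \eqref{law}.\\
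i) If $u(x)\ge C_-(1+|x|)^{-\varkappa}$ with $\varkappa>2$, then
$\ln n(E)\le-cE^{-2/(\varkappa-2)}$.\\
ii) If $u(x)\ge C_+^{-1}e^{-C_+|x|^\beta}$ with $\beta>0$, then
$\ln n(E)\le-c|\ln E|^{1+2/\beta}$.\\
iii) If $u\ge C_+^{-1}\one_{B(x_0,\varepsilon)}$, then
$\ln n(E)\le-c|\ln E|^2$.
\end{theorem}

\begin{proof}
Let $Z_R:=\{\gamma\in\Z^2\,;\,|\gamma|\le R\}$ and $N:=\#Z_R$, so that
$2R^2\le N\le4R^2$ for large $R$. Given $s>0$ with $4p(s)<1$, let $\Omega$ be
the event that $\omega_\gamma>s$ for at least half of the sites
$\gamma\in Z_R$. On $\Omega$ there are at least $R^2$ such sites. A union
bound over the subsets of $Z_R$ gives
$\pro(\Omega^c)\le2^Np(s)^{N/2}\le(4p(s))^{R^2}$. In each case we will choose
$s$, $R$, and $l$ so that $R\to\infty$ as $E\downarrow0$, and
\begin{equation}\label{goal}
[\ln(1+V/E)]_{x,l}>Kl^2\quad\text{on $\Omega$, for all $x\in\Lambda$}.
\end{equation}
Then \eqref{up} yields
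\begin{equation}\label{ld}
\ln n(E)\le\ln(2b/\pi)-R^2\,|\ln(4p(s))| .
\end{equation}
For $l=1$, condition \eqref{goal} holds as soon as $\Omega$ forces $V\ge e^KE$
on $B(0,2)$.

i) Take $l=1$, fix $s$ independently of $E$, and define $R$ by
$C_-s\,2^{-\varkappa}R^{2-\varkappa}=e^KE$. On $\Omega$, for $|y|<2$, we have
$$
V(y)\ge C_-sR^2(R+3)^{-\varkappa}\ge e^KE .
$$
Since $R^2\asymp E^{-2/(\varkappa-2)}$, the claim follows from \eqref{ld}.

ii) Take $l=1$ and $s=E^{1/2}$, and define $R$ by
$C_+(R+2)^\beta=\frac14|\ln E|$. On $\Omega$, for $|y|<2$, a single site with
$\omega_\gamma>s$ already gives $V(y)\ge C_+^{-1}E^{3/4}\ge e^KE$. Now
$R^2\asymp|\ln E|^{2/\beta}$, and $|\ln(4p(s))|\asymp|\ln E|$ by \eqref{law}.
The claim follows from \eqref{ld}.

iii) We may assume $\varepsilon\le\frac12$. Take $s=E^{1/2}$ and $l=2R$, where
$Kl^2=\varepsilon^2|\ln E|/16$. The discs $B(\gamma+x_0,\varepsilon)$,
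$\gamma\in Z_R$, are disjoint, and for large $R$ they lie in $B(x,l)$ for
every $x\in\Lambda$. On $\Omega$, we have
$V/E\ge C_+^{-1}E^{-1/2}\ge E^{-1/4}$ on at least $R^2$ of these discs. Since
$\ln(1+V/E)\ge0$ everywhere,
$$
[\ln(1+V/E)]_{x,l}>\frac{R^2\varepsilon^2}{l^2}\cdot\frac{|\ln E|}4=Kl^2 .
$$
Both $R^2$ and $|\ln(4p(s))|$ are of order $|\ln E|$, so the claim follows
from \eqref{ld}.
\end{proof}

\section{Proof of Theorem \ref{main}: lower bounds of the IDS}

\begin{theorem}\label{tlow}
Assume ${\bf H}_1$ -- ${\bf H}_4$ and \eqref{law}.\\
i) If $u(x)\le C_+(1+|x|)^{-\varkappa}$ with $\varkappa>2$, then
$\ln n(E)\ge-CE^{-2/(\varkappa-2)}$.\\
ii) If $u(x)\le C_-^{-1}e^{-C_-|x|^\beta}$ with $\beta\in(0,2]$, then
$\ln n(E)\ge-C|\ln E|^{1+2/\beta}$.
\end{theorem}

\begin{proof}
For $x\in\Lambda$ we have $|\varphi_x(y)|^2\le Ce^{-b|y|^2/4}$. Splitting the
following integral at $|y|=|\gamma|/2$, we find
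$$
\int_{\R^2}u(y-\gamma)|\varphi_x(y)|^2dy
\le\sup_{|y|\ge|\gamma|/2}u(y)+Ce^{-b|\gamma|^2/16}\le Cv_\gamma,
\quad\gamma\in\Z^2 .
$$
Here $v_\gamma:=(1+|\gamma|)^{-\varkappa}$ in case i). In case ii), where
$\beta\le2$, we take $v_\gamma:=e^{-\alpha|\gamma|^\beta}$ with a small
constant $\alpha>0$. Hence, by \eqref{low}, there is a constant $\eta>0$ such
that
$$
n(E)\ge\frac b{4\pi}\,
\pro\Big(\sum_{\gamma\in\Z^2}\omega_\gamma v_\gamma\le\eta E\Big).
$$
Let $Z_R$ be as in Section 4, and suppose that a large $R$ and numbers
$t_\gamma\in(0,1]$ satisfy
\begin{equation}\label{budget}
\sum_{\gamma\in Z_R}t_\gamma v_\gamma
+\omega_+\sum_{\gamma\notin Z_R}v_\gamma\le\eta E .
\end{equation}
Then the last probability is at least $\prod_{\gamma\in Z_R}p(t_\gamma)$, by
independence. Since \eqref{law} implies $p(t)\ge ct^\kappa$ on $(0,1]$, we get
\begin{equation}\label{cost}
-\ln n(E)\le CR^2+\kappa\sum_{\gamma\in Z_R}\ln(1/t_\gamma).
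\end{equation}

i) Take $t_\gamma:=\big(\frac{1+|\gamma|}{1+R}\big)^\varkappa$. The left-hand
side of \eqref{budget} is at most $CR^{2-\varkappa}$, with $C$ independent of
$R$. Thus \eqref{budget} holds if $R$ is a large constant multiple of
$E^{-1/(\varkappa-2)}$. Moreover,
$$
\sum_{\gamma\in Z_R}\ln(1/t_\gamma)
\le\varkappa\sum_{\gamma\in Z_R}\frac{1+R}{1+|\gamma|}\le CR^2,
$$
and \eqref{cost} gives $-\ln n(E)\le CE^{-2/(\varkappa-2)}$.

ii) Take $t_\gamma:=E^2$, and define $R$ by $\alpha R^\beta=4|\ln E|$. For
$\gamma\notin Z_R$ we have $v_\gamma\le E^2v_\gamma^{1/2}$. The left-hand side
of \eqref{budget} is therefore at most
$(1+\omega_+)E^2\sum_\gamma v_\gamma^{1/2}$, which is less than $\eta E$ for
small $E$. Now \eqref{cost} gives
$-\ln n(E)\le CR^2|\ln E|\le C|\ln E|^{1+2/\beta}$.
\end{proof}

Parts i) and ii) of Theorem \ref{main} follow from the corresponding parts of
Theorems \ref{tup} and \ref{tlow}. Part iii) follows from Theorem \ref{tup}
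iii) and Theorem \ref{tlow} ii) with $\beta=2$.

\end{document}
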